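\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\bH}{{\mathcal{H}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\bk}{{\mathbf{k}}}
\newcommand{\bl}{{\mathbf{l}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Monomial traces of hook shape]{Monomial traces of hook shape are
positive on the Kazhdan--Lusztig basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C08; Secondary 05E05, 15B48}

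\begin{abstract}
Haiman conjectured in 1993 that the monomial traces of the Iwahori--Hecke
algebra of $\fS_n$, evaluated on the Kazhdan--Lusztig basis, give unimodal
polynomials with non-negative coefficients. We prove the non-negativity for
all hook partitions, all $n$ and all permutations. The proof expresses these
traces, without subtraction, through truncated sums of matrix coefficients of
an induced sign representation. At $q=1$ the result extends to all shapes
$(ac,c,\ldots,c)$. We also obtain a chain of inequalities for totally
non-negative matrices.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\bH_n$ be the Iwahori--Hecke algebra of the symmetric group $\fS_n$.
Haiman \cite{Ha} proved that the values of its irreducible characters on the
Kazhdan--Lusztig basis have non-negative coefficients. He conjectured that
this remains true for the monomial traces, the virtual characters which
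correspond to the monomial symmetric functions. For special permutations,
these values are the elementary coefficients of the chromatic quasisymmetric
functions of Shareshian--Wachs \cite{SW}. In particular, the
Stanley--Stembridge conjecture, now a theorem of Hikita \cite{Hi}, is a
special case of Haiman's. Here we allow arbitrary permutations, and we
establish the non-negativity when the partition is a hook.

Let us fix some notation. Let $A=\Z[v,v^{-1}]$, $A^+=\N[v,v^{-1}]$ and
$q=v^2$, where $\N=\{0,1,2,\ldots\}$. We write $[n]=\{1,\ldots,n\}$ and
$s_i=(i,i+1)$, and $\ell$ is the length function. The algebra $\bH_n$ has an
$A$-basis $\{T_w\mid w\in\fS_n\}$, with $T_xT_y=T_{xy}$ whenever
$\ell(xy)=\ell(x)+\ell(y)$, and
\[ (T_{s_i}-v)(T_{s_i}+v^{-1})=0.\]
We put $\bH_0=A$. The Kazhdan--Lusztig basis \cite{KL} consists of the
elements
\[ C_w'=\sum_{y\leq w} v^{\ell(y)-\ell(w)}P_{y,w}(q)\,T_y
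\qquad (w\in\fS_n).\]
The irreducible characters $\chi^\lambda\colon\bH_n\rightarrow A$ are labelled
by the partitions $\lambda\vdash n$ in the usual way, so that
$\chi^{(n)}(T_w)=v^{\ell(w)}$. If $f=\sum_{\lambda\vdash n}c_\lambda s_\lambda$
is an integral combination of Schur functions, we set
\[ \tau_f:=\sum_{\lambda\vdash n}c_\lambda\,\chi^\lambda .\]
The {\em monomial trace} of shape $\lambda$ is
$\phi^\lambda:=\tau_{m_\lambda}$, where $m_\lambda$ is the monomial symmetric
function. One has $v^{\ell(w)}\phi^\lambda(C_w')\in\Z[q]$.

\begin{conj}[Haiman \protect{\cite[Conj.~2.1]{Ha}}] \label{conj}
For all $\lambda\vdash n$ and $w\in\fS_n$, the coefficients of the polynomial
$v^{\ell(w)}\phi^\lambda(C_w')$ are {\rm (a)} non-negative and
{\rm (b)} unimodal.
\end{conj}

Most earlier work concerns permutations whose Schubert variety is smooth; see
Clearman--Hyatt--Shelton--Skandera \cite{CHSS}. For these, Hikita's theorem
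gives non-negativity at $q=1$, and the hook coefficients were treated by Hwang
\cite{Hw}. Haiman had also conjectured a reduction of the general case to the
smooth one, but Abreu--Nigro \cite{AN} showed that this reduction fails.

Much less is known for arbitrary $w$. Stembridge \cite{St} dealt with
$(2,1^{n-2})$ and with rectangles at $q=1$, in the language of immanants.
Shapes with two columns can be handled in the Temperley--Lieb algebra; see
\cite{CSS}. Recently, McNulty \cite{McN} treated all $n\leq 10$, and Trinh
\cite{Tr} studied versions of the conjecture for other Weyl groups. To our
knowledge, statement (a) was open for $(a,1^{n-a})$ with $a$ and $n$
arbitrary, even at $q=1$. This is our main result.

\begin{thm} \label{main} Let $1\leq a\leq n$ and $\lambda=(a,1^{n-a})$. Then
\[ v^{\ell(w)}\phi^{\lambda}(C_w')\in\N[q]\qquad\mbox{for all $w\in\fS_n$}.\]
\end{thm}

We do not prove Conjecture~\ref{conj} in full: we say nothing about (b), and
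(a) is left open for general $\lambda$. At $q=1$, however, the class of shapes
can be enlarged.

\begin{cor} \label{dilate} Let $a,c\geq 1$ and $j\geq 0$. If
$\lambda=(ac,c^j)$ and $n=(a+j)c$, then $\phi^\lambda(C_w')|_{v=1}\geq 0$ for
all $w\in\fS_n$.
\end{cor}

The proof of Theorem~\ref{main} gives more than the statement. For $a\geq2$,
it splits $\phi^\lambda$ into $n$ linear forms, one for each $i\in[n]$, and
each of these is non-negative on the Kazhdan--Lusztig basis
(Proposition~\ref{formula}). This has a consequence for {\em totally
non-negative} matrices, that is, real matrices all of whose minors are
$\geq 0$. For an $n\times n$ matrix $M=(x_{kl})$ and $i,r\in[n]$, set
\[ Z_{r,i}(M):=\sum x_{i_0i_1}x_{i_1i_2}\cdots x_{i_{r-1}i_0}\,
\det M_{[n]\setminus\{i_0,\ldots,i_{r-1}\}}.\]
The sum runs over all sequences of distinct indices $i_0,\ldots,i_{r-1}$ with
$i_0=i$, and $M_J$ is the principal submatrix on $J$. Sorting permutations by
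their cycle through $i$ gives $\det M=\sum_{r=1}^n(-1)^{r-1}Z_{r,i}(M)$.

\begin{thm} \label{tnn} If $M$ is totally non-negative, then the partial sums
of this expansion are alternately upper and lower bounds for $\det M$:
\[ (-1)^a\Bigl(\det M-\sum_{r=1}^a(-1)^{r-1}Z_{r,i}(M)\Bigr)\geq 0
\qquad\mbox{for all $a,i\in[n]$}.\]
\end{thm}

For $a=1$, this is the classical inequality
$\det M\leq x_{ii}\det M_{[n]\setminus\{i\}}$.

Section~2 collects the facts on parabolic subalgebras that we need, above all
a positivity theorem of Grojnowski--Haiman. In Section~3, we study the matrix
coefficients of the representation induced from the sign character of
$\bH_{n-1}$. The main point is that certain alternating sums of them are
positive, after an explicit correction. In Section~4, we lift Newton's identity
to $\bH_n$ and so write the traces of hook shape as signed sums over paths.
In Section~5, we remove the signs by applying Section~3 once for each step of
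a path, and we deduce the results above.

\section{Positive forms and parabolic subalgebras} \label{sec:par}

We call an $A$-linear form $F\colon\bH_n\rightarrow A$ {\em positive} if
$F(C_w')\in A^+$ for all $w\in\fS_n$. Throughout, we set
\[ \zeta:=-v^{-1}.\]
The sign character $\varepsilon_n=\chi^{(1^n)}$ is the algebra homomorphism
given by $T_w\mapsto\zeta^{\ell(w)}$. By \cite{KL}, we have
\begin{equation} \label{desc}
T_{s_e}C_w'=v\,C_w'\qquad\mbox{if $s_ew<w$}.
\end{equation}
Hence $\varepsilon_n(C_w')=0$ for $w\neq 1$, and $\varepsilon_n$ is positive.

Let $\nu$ be a composition of $n$. Let $\fS_\nu$ be the corresponding Young
subgroup and $\bH_\nu=\bH_{\nu_1}\otimes\bH_{\nu_2}\otimes\cdots$ the
corresponding subalgebra of $\bH_n$. Let $X_\nu$ be the set of elements $d$
which have minimal length in $d\fS_\nu$. Then $\{T_d\mid d\in X_\nu\}$ is a
basis of $\bH_n$ as a right $\bH_\nu$-module. So, for $h\in\bH_n$ and
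$d\in X_\nu$, we can write
\[ hT_d=\sum_{d'\in X_\nu}T_{d'}\,h_{d',d}\qquad
\mbox{with unique $h_{d',d}\in\bH_\nu$}.\]

\begin{thm}[Grojnowski--Haiman \protect{\cite{GH}}] \label{GH}
For $w\in\fS_n$ and $d,d'\in X_\nu$, we have
$(C_w')_{d',d}\in\sum_{u\in\fS_\nu}A^+\,C_u'$.
\end{thm}

\begin{proof} Since \cite{GH} is a preprint, we recall how this follows from
Braden's theorem that hyperbolic localization preserves purity
\cite[Theorem~8]{Br}.

Let $G=\mathrm{GL}_n$ over $\F_q$, with its standard Borel subgroup $B$. Let
$LU\supseteq B$ be the parabolic subgroup of type $\nu$ and $B_L=B\cap L$.
We regard $\bH_n$, at $v=\sqrt q$, as the convolution algebra of
$B(\F_q)$-biinvariant functions, with $T_y=v^{-\ell(y)}1_{ByB}$.

The coefficient of $T_u$ in $h_{d',d}$ is that of $T_{d'u}$ in $hT_d$. By the
symmetrizing trace of $\bH_n$, it is also that of $T_{ud^{-1}}$ in
$T_{d'^{-1}}h$. As $d'\in X_\nu$, we have $Bd'^{-1}B=Ud'^{-1}B$. So the value
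of $T_{d'^{-1}}h$ at $g$ is $\sum_{z\in U(\F_q)}h(d'zg)$, up to a power of $v$
depending only on $d'$. For $l\in L$, the dimension of the stabilizer of
$ld^{-1}B$ in $U$ is independent of $l$. Thus, up to a power of $v$ depending
only on $d$ and $d'$, the element $h_{d',d}$ is the function
\[ l\mapsto\sum_{x\in(Uld^{-1}B/B)(\F_q)}h(d'x)\qquad (l\in L(\F_q)).\]

Now take $h=v^{\ell(w)}C_w'$, the trace function of the unshifted intersection
complex $\mathrm{IC}_w$. The function above is then
$\sum_u a_u(q)\,v^{\ell(u)}C_u'$ for Laurent polynomials $a_u$ which do not
depend on the finite field. Choose a cocharacter with centralizer $L$ and
attracting subgroup $LU$. Our function is the trace function of the hyperbolic
localization of the translate $d'^{*}\mathrm{IC}_w$ to the fixed component
$Ld^{-1}B/B\cong L/B_L$. This complex is $B_L$-equivariant, and it is pure of
weight $0$ by Braden's theorem. Hence there are Frobenius modules $V_{u,j}$ of
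weight $j$ such that
\[ a_u(q^m)=\sum_j(-1)^j\operatorname{tr}(\mathrm{Fr}^m,V_{u,j})
\qquad\mbox{for all $m\geq 1$}.\]
Eigenvalues of different weights cannot cancel. So the coefficient of $q^j$ in
$a_u$ is $\dim V_{u,2j}\geq 0$.
\end{proof}

Mostly we use $\nu=(1^m,n-m)$, and then we identify $\bH_\nu$ with
$\bH_{n-m}$. For a sequence $\bk=(k_1,\ldots,k_m)$ of distinct elements of
$[n]$, let $d(\bk)$ be the permutation whose one-line notation is $\bk$
followed by the remaining numbers in increasing order. These permutations
form $X_\nu$. We define
\[ \partial_{\bl,\bk}\colon\bH_n\rightarrow\bH_{n-m},\qquad
h\mapsto h_{d(\bl),d(\bk)}.\]
For $m=1$, we simply write $d(k)$ and $\partial_{l,k}$. Theorem~\ref{GH} gives:

\begin{cor} \label{comp} If $F$ is a positive form on $\bH_{n-m}$, then
$F\circ\partial_{\bl,\bk}$ is a positive form on $\bH_n$.
\end{cor}

The {\em position} of an element $k$ in a finite set $J\subseteq\Z$ is
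$|\{j\in J\mid j\leq k\}|$.

\begin{rem} \label{trans} Let $\bk,\bl$ have length $m<n$. Let $k'$ have
position $k$ in the complement of $\bk$ in $[n]$, and let $l'$ have position
$l$ in the complement of $\bl$. Then
\[ \partial_{(\bl,l'),(\bk,k')}=\partial_{l,k}\circ\partial_{\bl,\bk}.\]
Indeed, $T_{d(\bk,k')}=T_{d(\bk)}T_{d(k)}$ with $T_{d(k)}\in\bH_{n-m}$, and
likewise for $(\bl,l')$. It remains to expand $hT_{d(\bk)}T_{d(k)}$ in two
steps.
\end{rem}

Finally, induced characters of $\bH_n$ decompose as they do for $\fS_n$; see
\cite[\S 9.1]{GP}. So, if $f$ and $g$ are symmetric functions of degrees $a$
and $n-a$, then
\begin{equation} \label{ind}
\tau_{fg}(h)=\sum_{d\in X_{(a,n-a)}}(\tau_f\otimes\tau_g)(h_{d,d})
\qquad\mbox{for all $h\in\bH_n$}.
\end{equation}

\section{Truncated sums of matrix coefficients} \label{sec:coef}

Let $n\geq1$, and let $V$ be the $\bH_n$-module induced from the sign
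character of $\bH_{(1,n-1)}$. It has the basis $\eta_k=T_{d(k)}\otimes 1$
($k\in[n]$), where $d(k)=s_{k-1}\cdots s_1$. The generators act by
\[ T_{s_e}\eta_k=\left\{\begin{array}{ll}\eta_{e+1}&\quad\mbox{if $k=e$},\\
\eta_e+(v-v^{-1})\eta_{e+1}&\quad\mbox{if $k=e+1$},\\
\zeta\eta_k&\quad\mbox{otherwise}.\end{array}\right.\]
The matrix coefficients of $V$ are the linear forms
\[ b_{lk}:=\varepsilon_{n-1}\circ\partial_{l,k},\qquad\mbox{so that}\qquad
h\eta_k=\sum_{l\in[n]}b_{lk}(h)\,\eta_l.\]
They are positive by Corollary~\ref{comp}. Applying $\varepsilon_n$ to the
equation which defines the maps $\partial_{l,k}$, we get an analogue of the
Laplace expansion of a determinant:
\begin{equation} \label{lap}
\zeta^{k}\varepsilon_n=\sum_{l\in[n]}\zeta^{l}\,b_{lk}\qquad (k\in[n]).
\end{equation}
We need to understand the partial sums of the right hand side.

\begin{defn} \label{theta} For $k\in[n]$ and $r\in\Z$, we set
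\begin{align*}
\theta^+_{r,k}&:=\sum_{l\in[n],\,l\geq r}\zeta^{l-r}b_{lk}
\;-\;\delta_{k\geq r}\,\zeta^{k-r}\varepsilon_n,\\
\theta^-_{r,k}&:=\sum_{l\in[n],\,l\leq r}\zeta^{l-r}b_{lk}
\;-\;\delta_{k\leq r}\,\zeta^{k-r}\varepsilon_n.
\end{align*}
Here, $\delta_P$ is $1$ if the condition $P$ holds and $0$ otherwise.
\end{defn}

\begin{lem} \label{tail} The forms $\theta^+_{r,k}$ and $\theta^-_{r,k}$ are
positive.
\end{lem}

\begin{proof} Both vanish on $C_1'=1$, because $b_{lk}(1)=\delta_{l=k}$. Let
$w\neq 1$, so that $\varepsilon_n(C_w')=0$, and choose $e$ with $s_ew<w$. By
\eqref{desc}, the vector $C_w'\eta_k$ lies in the kernel of $T_{s_e}-v$ on $V$.
The formulas for the action show that this kernel is spanned by
$\eta_{e+1}+v^{-1}\eta_e$. Thus
\[ C_w'\eta_k=\beta\,(\eta_{e+1}+v^{-1}\eta_e),\qquad\mbox{where}\quad
\beta=b_{e+1,k}(C_w')\in A^+.\]
So only $l=e$ and $l=e+1$ contribute to the sums in Definition~\ref{theta}.
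If both lie in the range of summation, their contributions cancel, as
$v^{-1}+\zeta=0$. We are left with
\[ \theta^+_{r,k}(C_w')=\delta_{r=e+1}\,\beta\qquad\mbox{and}\qquad
\theta^-_{r,k}(C_w')=\delta_{r=e}\,v^{-1}\beta.\qedhere\]
\end{proof}

An {\em array} on $\bH_n$ is a family $F=(F_{ik})_{i,k\in[n]}$ of linear forms
on $\bH_n$. It is {\em positive} if all its entries are. For each $n\geq1$, we
have the arrays $\mathsf B$, $\mathsf E^t$ ($t\geq 0$) and $\Theta^t$
($t\geq 1$) with entries
\begin{align*}
\mathsf B_{ik}&:=b_{ik},\\
\mathsf E^t_{ik}&:=(-1)^t\,\delta_{|k-i|\geq t}\,\zeta^{k-i}\,\varepsilon_n,\\
\Theta^t_{ik}&:=v^{-t}\,\theta^+_{i+t,k}+v^{t}\,\theta^-_{i-t,k}.
\end{align*}
The value of $n$ will be clear from the context. By Lemma~\ref{tail}, each
$\Theta^t$ is positive.

\begin{defn} \label{D} Let $n\geq 2$ and let $F$ be an array on $\bH_{n-1}$.
We define an array $\cD F$ on $\bH_n$ by
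\[ (\cD F)_{ik}:=v^{-1}\sum_{l=i+1}^{n}F_{i,l-1}\circ\partial_{l,k}
\;+\;v\sum_{l=1}^{i-1}F_{i-1,l}\circ\partial_{l,k}.\]
\end{defn}

\begin{prop} \label{step} For $n\geq 2$, the following identities of arrays on
$\bH_n$ hold.
\begin{itemize}
\item[(a)] $\mathsf B=\mathsf E^0+\cD\mathsf E^0$.
\item[(b)] $\cD\mathsf E^{t-1}=\Theta^{t}+\mathsf E^{t}$ for all $t\geq 1$.
\end{itemize}
For $n=1$, we have $\mathsf B=\mathsf E^0$.
\end{prop}

\begin{proof} The case $n=1$ is clear. Let $n\geq 2$ and $t\geq 1$. Since
$v^{-1}=-\zeta$ and $v=-\zeta^{-1}$, we have
\begin{alignat*}{2}
v^{-1}\,\mathsf E^{t-1}_{i,l-1}&=(-1)^{t}\,\delta_{l\geq i+t}\,\zeta^{l-i}\,
\varepsilon_{n-1}&&\qquad\mbox{for $l>i$},\\
v\,\mathsf E^{t-1}_{i-1,l}&=(-1)^{t}\,\delta_{l\leq i-t}\,\zeta^{l-i}\,
\varepsilon_{n-1}&&\qquad\mbox{for $l<i$}.
\end{alignat*}
Therefore
\[ (\cD\mathsf E^{t-1})_{ik}=(-1)^t\sum_{l\in[n],\,|l-i|\geq t}
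\zeta^{l-i}\,b_{lk}.\]
For $t=1$, this equals $b_{ik}-\zeta^{k-i}\varepsilon_n$ by \eqref{lap}, which
proves (a). For any $t\geq1$, Definition~\ref{theta} gives
\begin{align*}
(-1)^t\sum_{l\geq i+t}\zeta^{l-i}b_{lk}&=v^{-t}\theta^+_{i+t,k}
+(-1)^t\,\delta_{k\geq i+t}\,\zeta^{k-i}\varepsilon_n,\\
(-1)^t\sum_{l\leq i-t}\zeta^{l-i}b_{lk}&=v^{t}\theta^-_{i-t,k}
+(-1)^t\,\delta_{k\leq i-t}\,\zeta^{k-i}\varepsilon_n.
\end{align*}
The sum of these two identities is (b).
\end{proof}

Thus, up to a positive array, each application of $\cD$ pushes the support of
$\mathsf E^t$ one step further from the diagonal.

\section{On Newton's identity} \label{sec:newton}

We now relate the operator $\cD$ to the traces of hook shape. At $v=1$, the
bookkeeping below is that of the combinatorial proof of Newton's identity by
paths and cycles; see Zeilberger \cite{Ze}. Weights like ours occur in the
powers of a quantum matrix studied by Zhang \cite{Zh} and Domokos--Lenagan
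\cite{DL}, and Proposition~\ref{ident} is close to the Newton formulas in
\cite{DL}. We give a direct proof.

Let $i\in[n]$ and $0\leq m<n$. A {\em path of length $m$ from $i$} is a
sequence $\gamma=(i_0,\ldots,i_m)$ of distinct elements of $[n]$ with $i_0=i$.
We attach to it
\begin{align*}
\partial_\gamma&:=\partial_{(i_1,\ldots,i_m),(i_0,\ldots,i_{m-1})}\colon
\bH_n\rightarrow\bH_{n-m},\\
\sigma(\gamma)&:=|\{r\mid i_r<i\}|-|\{r\mid i_r>i\}|,\\
\iota(\gamma)&:=\mbox{the position of $i_0$ in
$[n]\setminus\{i_1,\ldots,i_m\}$},\\
\kappa(\gamma)&:=\mbox{the position of $i_m$ in
$[n]\setminus\{i_0,\ldots,i_{m-1}\}$}.
\end{align*}
Given an array $F$ on $\bH_{n-m}$, we define a linear form on $\bH_n$ by
\[ \Pi_i^m(F):=\sum_\gamma v^{\sigma(\gamma)}\,
F_{\iota(\gamma),\kappa(\gamma)}\circ\partial_\gamma,\]
where $\gamma$ runs over the paths of length $m$ from $i$. In particular,
$\Pi^0_i(F)=F_{ii}$.

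\begin{lem} \label{path} {\rm (a)} If $F$ is positive, then so is
$\Pi_i^m(F)$.

{\rm (b)} If $m+1<n$ and $F$ is an array on $\bH_{n-m-1}$, then
$\Pi_i^{m+1}(F)=\Pi_i^m(\cD F)$.
\end{lem}

\begin{proof} Part (a) follows from Corollary~\ref{comp}. For (b), fix a path
$\gamma=(i_0,\ldots,i_m)$ from $i$. Write $\iota=\iota(\gamma)$,
$\kappa=\kappa(\gamma)$ and $J=[n]\setminus\{i_0,\ldots,i_m\}$. The paths of
length $m+1$ which extend $\gamma$ are the $\gamma'=(\gamma,j)$ with $j\in J$.

Let $l$ be the position of $j$ in $J\cup\{i\}$. As $j$ runs over $J$, the
number $l$ runs over $[n-m]\setminus\{\iota\}$. By Remark~\ref{trans}, we have
$\partial_{\gamma'}=\partial_{l,\kappa}\circ\partial_\gamma$. Moreover,
$\iota(\gamma')$ is the position of $i$ in $(J\cup\{i\})\setminus\{j\}$, and
$\kappa(\gamma')$ is the position of $j$ in $J$. Hence
\[ \bigl(\sigma(\gamma'),\iota(\gamma'),\kappa(\gamma')\bigr)=
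\left\{\begin{array}{ll}(\sigma(\gamma)-1,\;\iota,\;l-1)&\quad
\mbox{if $l>\iota$},\\ (\sigma(\gamma)+1,\;\iota-1,\;l)&\quad
\mbox{if $l<\iota$}.\end{array}\right.\]
So the extensions of $\gamma$ together contribute
$v^{\sigma(\gamma)}(\cD F)_{\iota\kappa}\circ\partial_\gamma$ to
$\Pi_i^{m+1}(F)$. Summing over $\gamma$ gives (b).
\end{proof}

\begin{defn} \label{rho} For $a,i\in[n]$, we define linear forms on $\bH_n$ by
\[ \rho_{a,i}:=\Pi_i^{a-1}(\mathsf E^0),\qquad
\pi_{a,i}:=\Pi_i^{a-1}(\mathsf B),\qquad
R_{a,n}:=\sum_{i\in[n]}\rho_{a,i}.\]
We also put $\rho_{n+1,i}:=0$.
\end{defn}

Proposition~\ref{step} and Lemma~\ref{path}(b) show that
\begin{equation} \label{newton}
\rho_{1,i}=\varepsilon_n\qquad\mbox{and}\qquad
\pi_{a,i}=\rho_{a,i}+\rho_{a+1,i}\quad(1\leq a\leq n).
\end{equation}
By Remark~\ref{trans}, the array $\mathsf B$ closes a path to a cycle:
\begin{equation} \label{cycle}
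\pi_{a,i}=\sum_{\gamma=(i_0,\ldots,i_{a-1})}v^{\sigma(\gamma)}\,
\varepsilon_{n-a}\circ\partial_{(i_1,\ldots,i_{a-1},i_0),(i_0,\ldots,i_{a-1})},
\end{equation}
where $\gamma$ runs over the paths of length $a-1$ from $i$.

\begin{lem} \label{induced} For $1\leq a<n$ and $h\in\bH_n$, we have
\[ R_{a,n}(h)+R_{a+1,n}(h)=\sum_{d\in X_{(a,n-a)}}
(R_{a,a}\otimes\varepsilon_{n-a})(h_{d,d}).\]
\end{lem}

\begin{proof} By \eqref{newton}, the left hand side is $\sum_i\pi_{a,i}(h)$.
We expand it by \eqref{cycle} and group the terms according to the set
$I=\{i_0,\ldots,i_{a-1}\}$. There is a unique $d\in X_{(a,n-a)}$ with
$d([a])=I$, and $d$ is increasing on $[a]$.

If the sequences $\bk$ and $\bl$ both enumerate $I$, then $d(\bk)=dx$ and
$d(\bl)=dy$ with $x,y\in\fS_a$. We have $T_{d(\bk)}=T_dT_x$ and
$T_{d(\bl)}=T_dT_y$, so
\[ \partial_{\bl,\bk}(h)=(\partial_{y,x}\otimes\mathrm{id})(h_{d,d}).\]
Here $x$ and $y$ are read as sequences of length $a$, so that
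$\partial_{y,x}$ maps $\bH_a$ to $A$. The increasing bijection
$[a]\rightarrow I$ does not change $\sigma$. Hence the terms belonging to $I$
add up to $(F\otimes\varepsilon_{n-a})(h_{d,d})$, where $F$ is the form
$\sum_{i\in[a]}\pi_{a,i}$ on $\bH_a$. Finally, \eqref{newton} for $\bH_a$
gives $F=R_{a,a}$.
\end{proof}

\begin{prop} \label{ident} We have $R_{1,n}=n\,\varepsilon_n$, and
$R_{a,n}=\phi^{(a,1^{n-a})}$ for $2\leq a\leq n$.
\end{prop}

\begin{proof} Let $p_a$ and $e_a$ be the power sums and the elementary
symmetric functions. Put $g_{1,n}=n\,e_n$ and $g_{a,n}=m_{(a,1^{n-a})}$ for
$2\leq a\leq n$. Then $g_{n,n}=p_n$, and multiplying out gives
\[ p_a\,e_{n-a}=g_{a,n}+g_{a+1,n}\qquad(1\leq a<n).\]
We show that $R_{a,n}=\tau_{g_{a,n}}$ by induction on $n$ and, for fixed $n$,
on $a$. For $a=1$, this follows from \eqref{newton}, as
$\tau_{e_n}=\varepsilon_n$. Suppose it holds for some $a<n$. By the induction
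on $n$, we have $R_{a,a}=\tau_{p_a}$. Now Lemma~\ref{induced} and \eqref{ind}
give $R_{a,n}+R_{a+1,n}=\tau_{p_ae_{n-a}}$, and so
$R_{a+1,n}=\tau_{g_{a+1,n}}$.
\end{proof}

\section{The monomial traces of hook shape} \label{sec:hook}

The array $\mathsf E^0$ is not positive in general, so
Proposition~\ref{ident} does not yet prove Theorem~\ref{main}. The following
formula removes its signs.

\begin{prop} \label{formula} Let $2\leq a\leq n$ and $i\in[n]$. Then
\[ \rho_{a,i}=\sum_{t=1}^{a-1}\Pi_i^{a-1-t}(\Theta^t).\]
In particular, $\rho_{a,i}$ is positive.
\end{prop}

\begin{proof} For $1\leq t\leq a-1$, Lemma~\ref{path}(b) and
Proposition~\ref{step}(b) give
\[ \Pi_i^{a-t}(\mathsf E^{t-1})=\Pi_i^{a-1-t}(\cD\mathsf E^{t-1})=
\Pi_i^{a-1-t}(\Theta^t)+\Pi_i^{a-1-t}(\mathsf E^{t}).\]
Adding these identities, we obtain
\[ \rho_{a,i}=\Pi_i^{a-1}(\mathsf E^0)=
\sum_{t=1}^{a-1}\Pi_i^{a-1-t}(\Theta^t)+\Pi_i^0(\mathsf E^{a-1}).\]
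The last term is the diagonal entry $\mathsf E^{a-1}_{ii}$, which is zero
because $a-1\geq 1$. The other terms are positive by Lemma~\ref{tail} and
Lemma~\ref{path}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}] If $a=1$, then
$\phi^\lambda=\varepsilon_n$ is positive. If $a\geq 2$, then
$\phi^\lambda=\sum_i\rho_{a,i}$ by Proposition~\ref{ident}, and this is
positive by Proposition~\ref{formula}. In both cases,
$v^{\ell(w)}\phi^\lambda(C_w')\in A^+\cap\Z[q]=\N[q]$.
\end{proof}

\begin{exmp} \label{ex} Let $n=3$ and $h=C_{s_1s_2}'=C_{s_1}'C_{s_2}'$. Then
$h\eta_k=\beta_k(\eta_2+v^{-1}\eta_1)$ with
$(\beta_1,\beta_2,\beta_3)=(0,1,v)$. So
\[ \phi^{(2,1)}(h)=\sum_i\Theta^1_{ii}(h)=v^{-1}\beta_1+\beta_2=1.\]
For $a=3$, the terms with $t=2$ contribute $v^2\theta^-_{1,3}(h)=v^2$. For
those with $t=1$, we compute
\begin{gather*}
hT_{d(1)}=(v^{-1}T_{d(1)}+T_{d(2)})\,C_{s_2}',\\
hT_{d(2)}=v^{-1}hT_{d(3)}=v^{-1}T_{d(1)}+T_{d(2)}+T_{d(3)}C_{s_2}'.
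\end{gather*}
As the entries of $\Theta^1$ vanish on $1$, only the paths $(1,2)$ and $(2,3)$
contribute. They give $v^{-2}$ and $1$, respectively. Hence
$v^2\phi^{(3)}(h)=1+q+q^2$. This agrees with the chromatic quasisymmetric
function $q\,e_2e_1+(1+q+q^2)\,e_3$ of the path with three vertices.
\end{exmp}

In the two remaining proofs we specialize $v$ to $1$, so that $\bH_n$ becomes
$\Z[\fS_n]$. The first one extends Stembridge's treatment of rectangles
\cite{St}.

\begin{proof}[Proof of Corollary~\ref{dilate}] Let $k=a+j$ and $\mu=(a,1^j)$.
Then $m_\lambda$ is the image of $m_\mu$ under the ring homomorphism
$p_r\mapsto p_{cr}$. Let $y\in\fS_n$. By the Frobenius formula,
$\phi^\lambda(y)=0$ unless the cycle type of $y$ is $c\alpha$ for some
$\alpha\vdash k$. In that case, $\phi^\lambda(y)=c^{\,r}\phi^\mu(\alpha)$,
where $r$ is the number of parts of $\alpha$ and $\phi^\mu(\alpha)$ is the
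value on the class of type $\alpha$.

Consider the ordered set partitions $(I_1,\ldots,I_c)$ of $[n]$ with
$y(I_t)=I_{t+1}$ for all $t$ modulo $c$. In the first case there are none. In
the second case there are $c^{\,r}$, and for each of them the restriction of
$y^c$ to $I_1$ has cycle type $\alpha$.

Now let $\nu=(k^c)$. The elements $d\in X_\nu$ correspond to the ordered set
partitions $(I_1,\ldots,I_c)$ into blocks of size $k$. Let $d^+$ correspond to
$(I_2,\ldots,I_c,I_1)$. Then $y_{d^+,d}=0$ unless $y(I_t)=I_{t+1}$ for all $t$.
If this holds, then $y_{d^+,d}=x_1\otimes\cdots\otimes x_c$, where
$x_c\cdots x_1\in\fS_k$ has the same cycle type as $y^c|_{I_1}$. By linearity,
\[ \phi^\lambda(h)=\sum_{d\in X_\nu}\phi^\mu\bigl(\psi(h_{d^+,d})\bigr),
\qquad\mbox{where}\quad\psi(h_1\otimes\cdots\otimes h_c)=h_c\cdots h_1.\]

Take $h=C_w'$. By Theorem~\ref{GH}, each $\psi(h_{d^+,d})$ is a non-negative
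combination of products $C_{u_c}'\cdots C_{u_1}'$ with $u_t\in\fS_k$. The
structure constants of the Kazhdan--Lusztig basis lie in $A^+$; see
\cite[\S 3]{Lu}. So Theorem~\ref{main}, applied to $\mu$, shows that every term
of the sum is $\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tnn}] For a linear form $F$ on
$\Z[\fS_n]$, put
\[ \operatorname{Imm}_F(M):=\sum_{y\in\fS_n}F(y)\,x_{1,y(1)}\cdots x_{n,y(n)}.\]
Rhoades--Skandera \cite{RS} proved that $\operatorname{Imm}_F(M)\geq 0$ if $M$
is totally non-negative and $F$ belongs to the basis dual to $\{C_w'\}$. Hence
the same is true whenever $F(C_w')\geq 0$ for all $w$.

We have $\operatorname{Imm}_{\varepsilon_n}(M)=\det M$. At $v=1$, the term of
\eqref{cycle} indexed by $\gamma$ vanishes on $y$ unless $\gamma$ is a cycle of
$y$, and then its value is the sign of $y$ on the remaining points. So
$\operatorname{Imm}_{\pi_{r,i}}(M)=Z_{r,i}(M)$. Finally, \eqref{newton} gives
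\[ (-1)^a\Bigl(\varepsilon_n-\sum_{r=1}^a(-1)^{r-1}\pi_{r,i}\Bigr)
=\rho_{a+1,i}.\]
The right hand side is zero for $a=n$, and it is positive for $a<n$ by
Proposition~\ref{formula}.
\end{proof}

\end{document}
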